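\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newcommand{\eps}{\varepsilon}
\newcommand{\stm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\longc}{,\ldots,}

\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{subspace}{Subspace Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Density Increments by the Numbers $2^m3^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $A$ be a set of integers of Schnirelmann density $\alpha\in(0,1)$. We
prove that for every $N$ there is a number $h=2^m3^n$ such that $A\cup(A+h)$
has at least $\alpha N+N/(\ln N)^{o(1)}$ elements in $[1,N]$. Erd\H os asked
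whether the numbers $2^m3^n$ form an essential component, which would require
a gain of order $N$. We do not reach this, but the classical argument gains
only $N/(\ln N)^{1-o(1)}$.

The proof rests on an inequality bounding the distance from $kt$ to the
nearest integer by the corresponding distances for the multiples $2^m3^nt$,
uniformly in the real number $t$. It also gives a density increment modulo
an arbitrary integer.

For polynomials over a finite field we show that the picture is different: no
finitely generated multiplicative semigroup yields an increment of this size,
let alone a constant one.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

For a set $A$ of non-negative integers, write $A(N):=|A\cap[1,N]|$ and let
$\sigma(A):=\inf_{N\ge1}A(N)/N$ be its Schnirelmann density. A set $B$ of
non-negative integers with $0\in B$ is called an \emph{essential component}
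if $\sigma(A+B)>\sigma(A)$ whenever $0<\sigma(A)<1$.

Erd\H os showed in \cite{b:e} that every additive basis is an essential
component, and Linnik \cite{b:l} found an essential component which is not a
basis. Ruzsa \cite{b:r1} proved that an essential component can have as few
as $O((\ln N)^{1+\eps})$ elements up to $N$, for any fixed $\eps>0$, but not
as few as $(\ln N)^{1+o(1)}$. Thus the powers of a single integer are too
sparse, and the first natural candidate is the set
  $$ H := \{2^m3^n\colon m,n\ge 0\}. $$
Whether $H\cup\{0\}$ is an essential component is an old question of
Erd\H os; see \cite{b:r2}. The best estimate in this direction that we know of
comes from the fact that every integer up to $N$ is a sum of
$O(\ln N/\ln\ln N)$ elements of $H$ (see \cite{b:djm}). Given this, the
argument of \cite{b:e} shows that adding $H\cup\{0\}$ raises the density in
$[1,N]$ by an amount of order at least $\ln\ln N/\ln N$. Most integers do
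need that many summands, so nothing better can be obtained along these lines.
We show that the exponent of the logarithm can nevertheless be made
arbitrarily small.

\begin{theorem}\label{t:main}
For every $\eps>0$ there exists $c>0$ with the following property. If $N\ge2$
and $0<\alpha<1$, and if a set $A$ of non-negative integers satisfies
$A(k)\ge\alpha k$ for all integers $k\in[1,N]$, then for some $h\in H$ we have
  $$ \big(A\cup(A+h)\big)(N)
           \ge \alpha N + c\,\alpha^2(1-\alpha)^4\,\frac{N}{(\ln N)^\eps}. $$
\end{theorem}

The same statement with $\eps=0$ would answer the question of Erd\H os in the
affirmative. We have not been able to prove it, and the question remains
open.

Applying Theorem~\ref{t:main} repeatedly, one raises the density to $1/2$
throughout $[1,N]$ in $O((\ln N)^\eps)$ steps. By the pigeonhole principle it
follows that if $0\in A$ and $\sigma(A)>0$, then every $N\ge 2$ is a sum of
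two elements of $A$ and $O_{A,\eps}((\ln N)^\eps)$ elements of $H$.

There is a similar result for residues, with no restriction on the modulus.

\begin{theorem}\label{t:mod}
For every $\eps>0$ there exists $c>0$ such that if $q\ge2$ and $A\seq\Z/q\Z$
has $\alpha q$ elements, then for some $h\in H$ we have
  $$ |A\cup(A+h)| \ge \alpha q + c\,\alpha(1-\alpha)\,\frac{q}{(\ln q)^\eps}. $$
\end{theorem}

Both theorems are deduced from an inequality concerning a single real number.
As usual, $\|t\|$ denotes the distance from $t$ to the nearest integer.

\begin{theorem}\label{t:mult}
There are probability measures $\mu_N$ on the sets $H\cap[1,N]$, and for every
$\eps>0$ a constant $C$, such that
  $$ \|kt\|^2 \le C(\ln N)^\eps \sum_{h} \mu_N(h)\,\|ht\|^2 $$
holds for all real $t$, all integers $N\ge2$, and all integers $k\in[0,N]$.
\end{theorem}

By the spectral theorem, this gives
  $$ \|U^kf-f\|_2^2
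             \le 3C(\ln N)^\eps \max_{h\in H\cap[1,N]}\|U^hf-f\|_2^2;
                                                         \quad k\in[0,N] $$
for any unitary operator $U$ on a Hilbert space with norm $\|\cdot\|_2$, and
any vector $f$. The case $\eps=0$ would show that $H$ is a Kazhdan set, which
is an open question of Badea and Grivaux \cite{b:bg}.

The work closest to ours is a recent paper of Kadyrov \cite{b:k}. He proves
that measures on the circle, invariant under five or more multiplicatively
independent integers, cannot concentrate in small punctured neighborhoods of
zero, and that the semigroup generated by six primes is a Kazhdan set. We take
two ideas from that paper. One is to describe the multipliers $h$ with small
$\|ht\|$ by disjoint polytopes, indexed by rational approximations to $t$. The
other is to count these approximations by an argument of Subspace Theorem type
involving their affine rank. Kadyrov adds up the volumes of the polytopes over
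all scales, and his bound for the sum is finite only for five or more
generators. With two generators we proceed instead from one scale to the next,
retaining each time a fixed proportion of the uncovered region. To handle all
real $t$, we also need a sharper count of the approximations in the vicinity
of a very good one. The constants in
Theorems~\ref{t:main}--\ref{t:mult} are ineffective.

In Section~\ref{s:poly} we consider the same problem for polynomials over a
finite field. There the analogue of Theorem~\ref{t:mod} turns out to be false,
however many generators are allowed.

\section{The proofs}

We first derive Theorems~\ref{t:main} and~\ref{t:mod} from
Theorem~\ref{t:mult}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Q:=C(\ln N)^\eps$ with $C$ as in Theorem~\ref{t:mult}; increasing $C$, we
assume that $Q\ge1$. Put $S:=A\cap[1,N]$ and $\beta:=\alpha(1-\alpha)^2/8$. We
show that the gain over $\alpha N$ is at least $\beta^2N/(30Q)$. This is clear
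if $|S|\ge(1+\alpha)N/2$, so suppose that $N-|S|\ge(1-\alpha)N/2$.

For an integer $k\ge0$ let $D(k)$ be the number of those $a\in S$ with
$a+k\in[1,N]\stm S$, and let $E:=\max_{h\in H}D(h)$. It suffices to prove that
$E\ge\beta^2N/(30Q)$. Following \cite{b:e}, we observe that
$D(k+k')\le D(k)+D(k')$, and that
  $$ \sum_{k=1}^N D(k) = \sum_{b\in[1,N]\stm S} A(b)
                            \ge \frac\alpha2\,(N-|S|)^2 \ge \beta N^2. $$
Hence $D(k)\ge\beta N$ for some $k\in[1,N]$. In particular $E\ge D(1)\ge1$,
which is enough if $\beta N<12Q$. Otherwise, the integer
$M:=\lfloor\beta N/(6Q)\rfloor$ is at least $2$, and $N/M\le12Q/\beta$.

By Parseval's identity,
  $$ |(S+k)\stm S| = 2\int_0^1 \Big|\sum_{a\in S}e^{2\pi iat}\Big|^2
                                                    \sin^2(\pi kt)\,dt, $$
and the left-hand side lies between $D(k)$ and $D(k)+k$. Since
$2\|t\|\le|\sin\pi t|\le\pi\|t\|$, Theorem~\ref{t:mult}, applied with $M$ in
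place of $N$, yields
  $$ D(k) \le 3Q(E+M);\quad k\in[0,M]. $$
Every integer $k\in[1,N]$ is a sum of an integer from $[0,M]$ and at most
$\lceil\log_2(N/M)\rceil\le N/M$ powers of two. Consequently,
  $$ \beta N \le 3Q(E+M)+\frac NM\,E \le \frac{\beta N}2+\frac{15Q}\beta\,E, $$
and the required bound for $E$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mod}]
Parseval's identity in $\Z/q\Z$ and Theorem~\ref{t:mult} with $N=q$ give, as
above,
  $$ |(A+k)\stm A| \le 3C(\ln q)^\eps\max_{h\in H}|(A+h)\stm A|;
                                                        \quad k\in[1,q]. $$
The mean value of the left-hand side over $k$ is $\alpha(1-\alpha)q$.
\end{proof}

For the proof of Theorem~\ref{t:mult} we need some geometric notation. The
letter $v$ runs over the places $2,3,\infty$, and $|\cdot|_v$ is the usual
absolute value at $v$; thus $|2|_2=1/2$ and $|3|_3=1/3$. The coordinates in
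$\R^3$ are indexed by these places, $e_v$ are the standard basis vectors, and
inequalities between vectors are understood coordinatewise. We work in the
plane
  $$ \Pi := \{x\in\R^3\colon x_2+x_3+x_\infty=0\}, $$
measuring distances in the maximum norm of $\R^3$, and areas in the
coordinates $(x_2,x_3)$. A ball of radius $r$ in $\Pi$ then has area $3r^2$.
By a \emph{triangle} we always mean a non-empty set of the form
  $$ T(a) := \{x\in\Pi\colon x\ge a\};\quad a\in\R^3, $$
and its \emph{size} is the number $s=-(a_2+a_3+a_\infty)\ge0$. On $T(a)$ the
coordinate $x_v$ ranges over $[a_v,a_v+s]$; the diameter of $T(a)$ is $s$, and
its area is $s^2/2$. A non-empty intersection of triangles is a triangle.

Fix an integer $N\ge2$ and a real $t$, and let
  $$ R:=\ln N, \qquad o:=(0,0,-R), \qquad \Delta:=T(o). $$
To the number $h=2^m3^n$, where $m,n\in\Z$, we attach the point
  $$ x(h):=(m\ln2,\,n\ln3,\,-\ln h)\in\Pi, $$
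so that $x(h)\in\Delta$ if and only if $h\in H\cap[1,N]$. For
$\xi\in\Z[1/6]$ let
  $$ T_\xi := \big\{x\in\Delta\colon |\xi|_2\le e^{x_2},\ |\xi|_3\le e^{x_3},\
                                  |t-\xi|\le\tfrac14\,e^{x_\infty}\big\}. $$
Finitely many of these sets are triangles, and the others are empty. If two
triangles satisfy $T(a)\seq T_\xi$ and $T(a')\seq T_{\xi'}$, then
\begin{equation}\label{e:diff}
  |\xi-\xi'|_v \le \exp\max\{a_v,a'_v\};\quad v\in\{2,3,\infty\},
\end{equation}
and for $v=\infty$ the inequality is strict. Since $\prod_v|\xi-\xi'|_v$ is a
positive integer for $\xi\ne\xi'$, taking $a=a'\in\Pi$ we see that the sets
$T_\xi$ are pairwise disjoint.

All the arithmetic that we need is contained in
\begin{proposition}\label{p:count}
For every integer $B\ge2$ there exists $u_0(B)>0$, independent of $N$ and $t$,
with the following property. Suppose that $u\ge u_0(B)$ and that
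$T\seq\Delta$ is a triangle of size at most $Bu$. Let $M$ be the number of
those $\xi$ for which $T_\xi\cap T$ is a triangle of size at least $u$. Then
  $$ M \le 144\,B\log_2(6B). $$
If, in addition, one of the triangles $T_\xi\cap T$ is smaller in size than
$T$ by at most $Wu$, where $W\in[1,B]$ is an integer, then
  $$ M \le 144\,W\log_2(6B). $$
\end{proposition}

The first estimate is a qualitative counterpart of
\cite[Proposition~2.1]{b:k}, where there is no logarithm and the number of
exceptional scales is bounded explicitly. In the Appendix we derive both
estimates from the Subspace Theorem.

Let $\delta\le1/4$ be a negative power of two, to be fixed shortly. We call a
triangle $T\seq\Delta$ of size $\ell$ \emph{clear} if none of the
intersections $T_\xi\cap T$ is a triangle of size larger than $\delta\ell$.

\begin{lemma}\label{l:clear}
If $\delta$ is a sufficiently small absolute constant, then for every
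$\eps\in(0,1)$ there exist $\ell_1\ge8$ and $c>0$, depending on $\eps$ only,
such that the interior of any clear triangle of size $\ell\ge\ell_1$ contains
at least $c\ell^{2-\eps}$ points $x(h)$ with $\|ht\|\ge c$.
\end{lemma}

\begin{proof}
Let $K$ be a large power of two, and choose $\ell_1\ge8$ so that
$\delta\ell_1\ge u_0(B)$ for all $B\in[2,K/\delta]$. Suppose that $T=T(a)$ is
clear and has size $\ell\ge K\ell_1$. Consider the triangles
$T(a+(\ell/K)i)$, where $i$ runs over the non-negative integer vectors with
coordinate sum $K-1$. There are more than $K^2/2$ of them, they have size
$\ell/K$, they lie in $T$, and their interiors are disjoint; we call them
\emph{cells}. Comparing areas, we see that a triangle of size $s$ meets at
most $6(1+Ks/\ell)^2$ cells.

A cell which is not clear meets a triangle $T_\xi\cap T$ whose size belongs to
$(\delta\ell/K,\delta\ell]$. We split this range into the intervals
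$(\ell/B,2\ell/B]$, with $B$ running over the powers of two from $2/\delta$ to
$K/\delta$, and apply Proposition~\ref{p:count} with $u=\ell/B$. It follows
that the number of cells which are not clear does not exceed
  $$ \sum_B 144\,B\log_2(6B)\cdot6\Big(1+\frac{2K}B\Big)^2
      \le C_0\Big(K^2\delta\ln\frac1\delta
                                 +\frac K\delta\ln\frac K\delta\Big), $$
where $C_0$ is an absolute constant. We now fix $\delta$ so that
$C_0\delta\ln(1/\delta)\le1/8$, and then $K$ so that $K^\eps\ge4$ and the
right-hand side is at most $K^2/4$. With this choice, $T$ has at least
$K^2/4\ge K^{2-\eps}$ clear cells.

Starting from any clear triangle of size $\ell\ge\ell_1$ and subdividing for
as long as possible, we find inside it at least $(\ell/(K\ell_1))^{2-\eps}$
clear triangles with disjoint interiors, all of the same size
$\ell'\in[\ell_1,K\ell_1)$. Let $T(b)$ be one of them, and define $h$ by
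  $$ b_2<x_2(h)\le b_2+\ln2, \qquad b_3<x_3(h)\le b_3+\ln3. $$
Then $x_\infty(h)-b_\infty\ge\ell'-\ln6>\ell'/2$, so that $x(h)$ is an
interior point of $T(b)$. Let $\xi$ be such that $h\xi$ is an integer nearest
to $ht$. If we had $\|ht\|\le\frac14e^{-\ell'/2}$, then $T_\xi\cap T(b)$ would
contain the triangle $T(x(h)-(\ell'/2)e_\infty)$ of size $\ell'/2$, whereas
$T(b)$ is clear. Hence $\|ht\|>\frac14e^{-K\ell_1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
Let $J$ be the least positive integer with $2^J\ge R$, and consider the
\emph{strips}
  $$ H_{v,j} := \{h\in H\cap[1,N]\colon x_v(h)-o_v\le2^j\};
                                  \quad v\in\{2,3,\infty\},\ j\in[1,J]. $$
They are non-empty, $H_{v,J}=H\cap[1,N]$, and $|H_{v,j}|=O(2^jR)$. We define
$\mu_N$ to be the average of the uniform measures on these $3J$ strips.

Fix $\eps\in(0,1)$; the implied constants below depend on $\eps$ only. As
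$\mu_N(1)>0$ and $\|kt\|\le N\|t\|$, we may assume that $N$ is large. We claim
that there is a strip $H_{v,j}$ such that
\begin{equation}\label{e:goal}
  \|ht\|\gg\|kt\|\ \text{ holds for $\gg2^jR^{1-\eps}$ elements }
                                                              h\in H_{v,j}.
\end{equation}
This gives $\sum_h\mu_N(h)\|ht\|^2\gg\|kt\|^2R^{-\eps}/J$, which proves the
theorem since $J\ll R^\eps$ and $\eps$ is arbitrary.

If $\Delta$ is clear, then \eqref{e:goal} holds with $j=J$ by
Lemma~\ref{l:clear}. Suppose, then, that some $T_\xi=T(a)$ has size
$s>\delta R$. Write $w_v:=a_v-o_v\ge0$ and $w:=w_2+w_3+w_\infty=R-s$. Fix an
integer $L\ge2$, an absolute constant, with
\begin{equation}\label{e:L}
  432\,\delta^{-1}\log_2(6L/\delta)\le L/2,
\end{equation}
and let $\ell_2:=\max\{\ell_1,u_0(L/\delta)/\delta\}$.

Consider first the case $w\ge3\ell_2$. Choose $v$ with $w_v\ge\ell_2$, denote
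the other two places by $v'$ and $v''$, and put $\ell:=\min\{w_v,s/L\}$. Since
$N$ is large we have $\ell\ge\ell_2$, and since $s>\delta R\ge\delta w_v$ we
have $\ell\gg w_v$. The triangles
  $$ S_i := T\big(a-\ell e_v+i\ell e_{v'}+(s-i\ell)e_{v''}\big);
                                    \quad i=0\longc\lfloor s/\ell\rfloor $$
have size $\ell$ and disjoint interiors. They form a row in $\Delta$ along one
side of $T_\xi$, and each of them has just one point in common with $T_\xi$.

Any $L$ consecutive triangles $S_i\longc S_{i+L-1}$ of the row lie in the
triangle
  $$ T := T\big(a-\ell e_v+i\ell e_{v'}+(s-(i+L-1)\ell)e_{v''}\big)
                                                              \seq\Delta $$
of size $L\ell$, and $T_\xi\cap T=\{x\in T\colon x_v\ge a_v\}$ has size
$(L-1)\ell$. We apply the second estimate of Proposition~\ref{p:count} with
$u=\delta\ell$, $B=L/\delta$, and $W=1/\delta$. It shows that at most
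$144\,\delta^{-1}\log_2(6L/\delta)$ of the intersections $T_{\xi'}\cap T$ have
size $\delta\ell$ or more. For $\xi'\ne\xi$ such an intersection is disjoint
from $T_\xi$, and so lies in the band $a_v-\ell\le x_v<a_v$. Its size is
therefore at most $\ell$, and looking at the coordinate $x_{v'}$ we see that
it meets at most three triangles of the row. By \eqref{e:L}, at least half of
our $L$ triangles are clear.

The whole row thus contains at least $s/(4\ell)$ clear triangles, and
Lemma~\ref{l:clear} supplies
  $$ \gg s\ell^{1-\eps} \gg w_vR^{1-\eps} $$
elements $h\in H\cap[1,N]$ with $\|ht\|\gg1$ and $x_v(h)-o_v\le w_v$. This
gives \eqref{e:goal}, with $j$ the least integer satisfying $2^j\ge w_v$.

It remains to treat the case $w<3\ell_2$. By the definition of $T_\xi$, the
denominator $q$ of $\xi$ is at most $e^w$, and $|t-\xi|\le e^w/(4N)$. If $q$ is
even, then for every power of three $h\le e^{-2w}N$ we have
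  $$ \|ht\| \ge \|h\xi\|-h|t-\xi| \ge e^{-w}-\tfrac14\,e^{-w}, $$
and \eqref{e:goal} holds for the strip $H_{2,1}$. If $q$ is divisible by $3$,
we use the powers of two and the strip $H_{3,1}$ in the same way. Finally, if
$q=1$, then $\|t\|\le e^w/(4N)$, and every $h\in H$ with
$\frac12e^{-w}N<h\le e^{-w}N$ satisfies
  $$ \|ht\| = h\|t\| \ge \tfrac12\,e^{-w}N\|t\| \ge \tfrac12\,e^{-w}\|kt\|. $$
Each power of three up to $e^{-w}N$, multiplied by a suitable power of two,
gives such an $h$. So there are $\gg R$ of them, and they all belong to
$H_{\infty,j}$ for the least positive $j$ with $2^j\ge w+1$. This establishes
\eqref{e:goal} in every case.
\end{proof}

\section{Density increments in polynomial rings}\label{s:poly}

Let $p$ be a prime. In the ring $\F_p[X]$ the part of $H$ is played by the
products $X^m(X+1)^n$ or, more generally, by the power products of finitely
many fixed polynomials. There are $p^n$ residues modulo a polynomial of degree
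$n$. The analogue of Theorem~\ref{t:mod} would therefore say that adding these
products increases the density of any set of about half of the residues by at
least $n^{-o(1)}$. The following theorem shows that this is never so.

\begin{theorem}\label{t:poly}
Let $g_1\longc g_d\in\F_p[X]$ be non-constant polynomials, and let $\Gamma$
consist of $0$ and all the products $g_1^{m_1}\dotsb g_d^{m_d}$ with
$m_1\longc m_d\ge0$. There exists $\kappa>0$ such that for infinitely many $n$
one can find a polynomial of degree $n$, coprime with $g_1\dotsb g_d$, and a
set $A$ of residues modulo this polynomial, so that both $A$ and $A+\Gamma$
have density $\frac12+O(n^{-\kappa})$.
\end{theorem}

\begin{remark}
In particular, no increment that is uniform in the modulus exists, for any
number of generators. A proof of Theorem~\ref{t:mod}, or of a stronger
result, has thus to use a property of the integers which polynomials lack. In
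our proof this property is the Subspace Theorem.
\end{remark}

The proof combines the digit argument by which almost all binomial
coefficients are divisible by $p$ (cf.~\cite{b:f}) with the niveau sets of
Ruzsa \cite{b:r1}.

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Fix an irreducible polynomial $P$ not dividing $g_1\dotsb g_d$, a root
$\theta$ of $P$, and an integer $b\ge1$ with $p^b\ge D:=\sum_i\deg g_i$. Let
$F:=\F_p(\theta)$ and $q:=p^e$, where $e$ is a large multiple of $b$. Since
$\theta$ is a simple root, the substitution $X=\theta+z$ identifies
$\mathcal R:=\F_p[X]/(P^q)$ with $F[z]/(z^q)$. For $f\in\mathcal R$ let
$\lambda(f)\in\F_p$ be the trace of the coefficient of $z^{q-1}$ in $f$. The
bilinear form $(f,f')\mapsto\lambda(ff')$ is non-degenerate.

Let $G$ be the group of units of $\mathcal R$ generated by $g_1\longc g_d$. As
$g_i^q\in F^\times$, we have $|G|\le(q|F|)^d$. A uniformly distributed element
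of $G$ is obtained as $u=g_1^{m_1}\dotsb g_d^{m_d}$, where the $m_i$ are
independent and uniform in $[0,q(|F|-1))$; the lowest $e$ digits of these
exponents in base $p$ are then independent and uniform too.

Suppose that for some $j\in\{b,2b\longc e\}$ the digits in the positions
$j-b\longc j-1$ vanish in all the $m_i$. Then $u=u'\cdot(u'')^{p^j}$ with
polynomials $u',u''\in F[z]$ such that
  $$ \deg u' \le D(p^{j-b}-1) < p^j-1. $$
No exponent congruent to $-1$ modulo $p^j$ occurs in such a product, and so
$\lambda(u)=0$. It follows that $\lambda(u)\ne0$ holds with probability at
most
  $$ (1-p^{-bd})^{e/b} \le q^{-\gamma}, $$
where $\gamma\in(0,1/3]$ does not depend on $e$.

Put $k:=\lfloor q^\gamma\rfloor$ and $r:=\lceil\log_2|G|\rceil+3$, and choose
$u_1\longc u_k\in G$ independently and uniformly. For a given $g\in G$, the
probability that $\lambda(u_ig)\ne0$ for at least $r$ indices $i$ does not
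exceed
  $$ \binom kr q^{-\gamma r} \le \frac1{r!} \le \frac1{4|G|}. $$
Next, let $q':=\lfloor q/D\rfloor$. For every $u\in G$ the elements
$u,ug_1\longc ug_1^{q'-1}$ are linearly independent over $\F_p$, and if $u$ is
uniform in $G$, then so is each of them. Hence a subspace of dimension less
than $k$ contains a proportion less than $k/q'$ of the elements of $G$, and
$u_1\longc u_k$ are linearly dependent with probability at most $k^2/q'=o(1)$.

For large $e$ we can therefore fix linearly independent $u_1\longc u_k$ so
that, for every $g\in G$, fewer than $r$ of the values $\lambda(u_ig)$ are
non-zero. Let $Z(f)$ be the number of indices $i$ with $\lambda(u_if)=0$, and
let $A:=\{f\in\mathcal R\colon Z(f)\ge k/p\}$. Then
  $$ A \seq A+\Gamma \seq \{f\in\mathcal R\colon Z(f)>k/p-r\}. $$
For $f$ uniform in $\mathcal R$, the variable $Z(f)$ is binomial with the
parameters $k$ and $1/p$. By the Berry--Esseen inequality, all three sets have
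density $\frac12+O(r/\sqrt k)$. As $n=q\deg P$ and $r=O(\ln q)$, we can take
$\kappa=\gamma/3$.
\end{proof}

\appendix
\section*{Appendix: Proof of Proposition~\ref{p:count}.}

We use the following special case of the theorem of Schmidt and Schlickewei;
see \cite{b:s} or \cite[Section~7.2]{b:bog}.

\begin{subspace}
Let $r\ge2$ and $\eta>0$. For each $v\in\{2,3,\infty\}$ let
$L_{v1}\longc L_{vr}$ be linearly independent linear forms in $r$ variables
with rational coefficients. Then the non-zero vectors $f\in\Z[1/6]^r$
satisfying
  $$ \prod_v\prod_{j=1}^r|L_{vj}(f)|_v
                             < \Big(\prod_v\max_j|f_j|_v\Big)^{-\eta} $$
lie in finitely many proper subspaces of $\Q^r$.
\end{subspace}

The first estimate of the proposition follows from the second one with $W=B$.
Suppose that the second estimate fails for some $B$ and arbitrarily large $u$.
We then have a sequence of counterexamples with $u\to\infty$ and with the same
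$W$. Discarding some of the triangles, but never the largest, we may assume
that each counterexample consists of the same number
\begin{equation}\label{e:M}
  M>144\,W\log_2(6B)
\end{equation}
of distinct rationals $\xi_1\longc\xi_M$, with $T_{\xi_1}\cap T$ the largest
of the intersections.

Write $T=T(a)$ and $T_{\xi_i}\cap T=T(a^i)$, and pick a point $y\in T$.
Passing to a subsequence, we assume that $(a-y)/u\to b$ and $(a^i-y)/u\to b^i$
for each $i$. Thus $b^i\ge b$, and the sizes $s$ of $T(b)$ and $s_i$ of
$T(b^i)$ satisfy
  $$ s\le B, \qquad s_i\ge1, \qquad s_1\ge s-W. $$
Let $V\le\Q^M$ be a subspace of the least dimension containing the vector
$(\xi_1\longc\xi_M)$ for infinitely many terms of the sequence, and retain only
these terms. A linear form which does not vanish on $V$ is then non-zero for
all but finitely many terms. For $I\seq[1,M]$ we denote by $\rk(I)$ the
dimension of the space spanned by the differences $\xi_i-\xi_j$ with
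$i,j\in I$, regarded as linear forms on $V$. As the $\xi_i$ are distinct,
$\rk(I)\ge1$ whenever $|I|\ge2$. A \emph{base} of a non-empty set $I$ is a
subset of the same rank with $\rk(I)+1$ elements.

\begin{lemma}\label{l:bases}
If $I_2,I_3$, and $I_\infty$ are bases of the same set $I\seq[1,M]$, then
  $$ \sum_v\Big(\sum_{i\in I_v}b^i_v-\min_{i\in I_v}b^i_v\Big) \ge 0. $$
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Sigma$ and let $r:=\rk(I)$; we may assume that
$r\ge1$. Choose linearly independent differences $f_1\longc f_r$ of the
$\xi_i$ with $i\in I$, and write $f=(f_1\longc f_r)$. For each $v$ let
$i_v\in I_v$ be an index at which the minimum is attained. The differences
$\xi_i-\xi_{i_v}$ with $i\in I_v\stm\{i_v\}$ can be written as
$L_{v1}(f)\longc L_{vr}(f)$, with linearly independent rational forms $L_{vj}$
which are the same for all terms of the sequence. Since the coordinates of $y$
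add up to zero, \eqref{e:diff} gives
  $$ \prod_v\prod_{j=1}^r|L_{vj}(f)|_v \le e^{(\Sigma+o(1))u}
        \qquad\text{and}\qquad \prod_v\max_j|f_j|_v\le e^{3Bu}. $$
Suppose that $\Sigma<0$. For $r=1$ this contradicts $\prod_v|f_1|_v\ge1$. For
$r\ge2$ the Subspace Theorem shows that a fixed non-trivial linear combination
of $f_1\longc f_r$ vanishes for infinitely many terms, contrary to the choice
of $V$.
\end{proof}

Let $n:=\rk([1,M])$, and let $I$ be a base of $[1,M]$ containing the index
$1$. Lemma~\ref{l:bases} with $I_2=I_3=I_\infty=I$ gives
$\sum_{i\in I}s_i\le s$, whence $s_1+n\le s$ and
\begin{equation}\label{e:n}
  n\le W.
\end{equation}
It remains to bound $M$ in terms of $n$.

For $\tau\in\R^3$ let
  $$ I(\tau):=\{i\in[1,M]\colon b^i\le\tau\}
                       \qquad\text{and}\qquad \rho(\tau):=\rk(I(\tau)). $$
We claim that
\begin{equation}\label{e:rho}
  \sum_v\int_0^\infty\rho(\tau-\lambda e_v)\,d\lambda
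                             \le (\tau_2+\tau_3+\tau_\infty)\,\rho(\tau).
\end{equation}
Both sides vanish if $\rho(\tau)=0$. Otherwise, for each $v$ we build a base
$I_v$ of $I(\tau)$ greedily, going through the indices in the order of
increasing $b^i_v$. Then $\rho(\tau-\lambda e_v)$ is the number of those
$i\in I_v$, other than the first one, for which $b^i_v\le\tau_v-\lambda$. The
corresponding integral is thus equal to
  $$ \tau_v\,\rho(\tau)-\Big(\sum_{i\in I_v}b^i_v-\min_{i\in I_v}b^i_v\Big), $$
and \eqref{e:rho} follows from Lemma~\ref{l:bases}. In particular,
$\rho(\tau)=0$ if the coordinate sum of $\tau$ is negative.

The integral $\int_\Pi\rho(x+\tau)\,dx$ depends only on the coordinate sum $z$
of $\tau$; denote it by $g(z)$, and let $G(z):=\int_0^zg$. The function $g$ is
non-decreasing and vanishes for $z<0$. Since $\rho(\tau)\ne0$ implies
$\tau\ge b$, we also have $g(z)\le n(z+B)^2/2$ for $z\ge0$. Integrating
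\eqref{e:rho} over a translate of $\Pi$ we obtain $3G(z)\le zg(z)$. Hence
$G(z)/z^3$ is non-decreasing for $z>0$, and so it is bounded by its limit at
infinity, which is at most $n/6$. Therefore
\begin{equation}\label{e:g}
  g(z) \le \frac{G(2z)}z \le \frac43\,nz^2;\quad z>0.
\end{equation}

Let $c^i:=b^i+(s_i/3)(1,1,1)$ be the center of $T(b^i)$. If $i\ne j$ and the
distance between $c^i$ and $c^j$ is $d$, then both $i$ and $j$ belong to
$I(\tau)$ for $\tau=c^i+(d-1/3)(1,1,1)$. The coordinate sum of this $\tau$
must be non-negative, and so $d\ge1/3$. Consequently, the distance $d_i$ from
$c^i$ to the nearest of the other centers lies in $[1/3,B]$.

Fix $d>0$ and suppose that there are $m$ indices $i$ with $d\le d_i<2d$. The
open balls of radius $d/2$ around the corresponding centers are disjoint, and
each has area $3d^2/4$. A point $x$ of such a ball is within distance $3d$ of
two different centers, whence $\rho(x+3d(1,1,1))\ge1$. By \eqref{e:g},
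  $$ \frac34\,md^2 \le g(9d) \le 108\,nd^2, $$
that is, $m\le144\,n$. As the interval $[1/3,B]$ is covered by at most
$\log_2(6B)$ intervals of the form $[d,2d)$, we conclude from \eqref{e:n} that
$M\le144\,W\log_2(6B)$. This contradicts \eqref{e:M} and proves the
proposition. \qed

\bigskip

\end{document}
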